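\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{coralph}[thmalph]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\re}{\operatorname{Re}}

\title{Sharp volume bounds in tubes around totally geodesic
subdomains of bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

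\begin{document}
\maketitle

\begin{abstract}
Let $D'$ be a totally geodesic complex submanifold of a bounded symmetric
domain $D$. How much area must a holomorphic curve have in a tube around
$D'$ for each intersection with $D'$? Hwang and To answered this question
when $D'$ is a point, and for certain pairs built from complex balls.

\smallskip
We find the best constant for every pair $(D,D')$ and every invariant
tube. It is the minimum, outside the tube, of a function obtained from the
moment map. We also prove an inequality for subvarieties of any dimension,
which is sharp when $D'$ is the fixed set of a holomorphic isometric
involution. For compact quotients of $D$ of any rank, we deduce explicit
bounds for Seshadri constants along totally geodesic subvarieties, for the
gonality of curves, and for the syzygies of pluricanonical embeddings.
\end{abstract}

\section{Introduction}

By Lelong's inequality, a $k$-dimensional analytic subvariety of a
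Euclidean ball of radius $R$ has volume at least $\pi^kR^{2k}/k!$ times its
multiplicity at the center. Hwang and To \cite{HT00,HT02} proved the
analogue for geodesic balls in a bounded symmetric domain $D$. Their
estimate turns a large injectivity radius into local positivity of the
canonical bundle. It is also an ingredient of the Ax--Lindemann and
Ax--Schanuel theorems for Shimura varieties \cite{KUY,MPT}.

\smallskip
This article concerns the relative problem, in which the center is replaced
by a totally geodesic complex submanifold $D'\subset D$ and the ball by a
tube $U$ around $D'$. One asks for the largest constant $A(U)$ such that
\begin{equation}\label{E:problem}
 \vol(C)\ \ge\ A(U)\; i(C,D')
\end{equation}
for all closed analytic curves $C\subset U$, where $i(C,D')$ counts
intersections with multiplicity. The estimate for balls does not answer
this. Balls around different intersection points may overlap, and a smooth
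curve may be tangent to $D'$ to high order.

\smallskip
Hwang and To treated a ball inside a ball \cite{HT02}, the diagonal of the
bidisc \cite{HT12}, and the diagonal of a product of two balls \cite{HT13}.
They applied the last two cases to gonality and to syzygies. Bakker and
Tsimerman used estimates of this kind in polydiscs for the geometric
Frey--Mazur and torsion conjectures \cite{BT16,BT18}. For the three pairs
of Hwang and To, an invariant function depends only on the distance to
$D'$. In higher rank it depends on several variables, and the stabilizer of
$D'$ need not even admit a flat slice. To our knowledge the problem has
remained open for general pairs, including the diagonal of $D\times D$ for
an irreducible $D$ of rank at least two.

\smallskip
We solve \eqref{E:problem} for all pairs $(D,D')$ and all invariant tubes
(Theorem~\ref{T:curve}). The answer involves a function $\varrho$ which
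takes the place of the squared distance to $D'$. Let $m(\cdot,w)$ be the
Hamiltonian of the circle of rotations about $w$. Then
\[
 \varrho(z)=\min_{w\in D'}m(z,w),
 \qquad
 A(U)=\pi\min_{z\notin U}\varrho(z).
\]
The comparison with the flat case is as follows.
\[
\begin{array}{l|l}
 \text{linear subspace }E\subset\C^n & \text{subdomain }D'\subset D\\ \hline
 |z-w|^2 & m(z,w)\\
 \operatorname{dist}(z,E)^2 & \varrho(z)\\
 \pi R^2 & \pi r'\sinh^2(R/\sqrt{r'})\quad\text{(Cor.~\ref{C:geod})}\\
 \pi^kR^{2k}/k! & (\pi s)^k/k!\ \text{ in }\{\varrho<s\}
   \quad\text{(Thm.~\ref{T:higher})}
\end{array}
\]
For subvarieties of dimension $k\ge2$ we prove the inequality for all
pairs. We prove that it is optimal only for symmetric pairs and the tubes
$\{\varrho<s\}$.

\smallskip
As in the work of Hwang and To, the volume bound comes from a singular
potential and Stokes' theorem. Our potential is an upper envelope of
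functions with a prescribed pole, a type of construction studied by Ross
and Witt Nystr\"om \cite{RWN}. The new point is the choice of these
functions. They are logarithms of linear forms, supplied by the Euclidean
convexity of the K\"ahler potential in Harish-Chandra coordinates. The
moment map tells us at which point of $D'$ to center the coordinates. No
classification is used.

\section{Statement of main results}

\subsection{The moment tube}

Let $D\subset\p_+\simeq\C^n$ be a bounded symmetric domain in its
Harish-Chandra realization. It may be reducible. We fix a K\"ahler metric
invariant under the identity component of the automorphism group. Write $d$
for its distance, $\langle\ ,\ \rangle$ for its Hermitian product on
$\p_+=T_0D$, and $\Exp$ for its exponential map at $0$. Let $G$ be the group
of holomorphic isometries. The stabilizer $K$ of $0$ acts linearly and
contains the scalars of modulus one.

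Put $d^c=(\partial-\bar\partial)/4\pi\sqrt{-1}$. The K\"ahler form is
$\pi\omega$, where $\omega=dd^c\psi$ and $\psi$ is the $K$-invariant
potential with $\psi(0)=0$. A subvariety $V$ of pure dimension $k$ has
\[
 \vol(V)=\frac{\pi^k}{k!}\int_V\omega^k .
\]

\begin{fact}[polydisc theorem, see \cite{Loos,Mok}]\label{F:poly}
There are orthogonal vectors $e_1,\dots,e_l$, where $l$ is the rank of $D$,
with the following properties. The space $\fa=\sum\R e_j$ is a Cartan
subspace, so it meets every $K$-orbit. The set $D\cap\sum\C e_j$ is the
unit polydisc and is totally geodesic. With $c_j=|e_j|^2$,
\[
 \psi\Bigl(\sum z_je_j\Bigr)=-\sum c_j\log(1-|z_j|^2),
 \qquad
 \Exp\Bigl(\sum t_je_j\Bigr)=\sum(\tanh t_j)e_j\quad(t_j\in\R).
\]
\end{fact}

A \emph{tripotent} is a vector that is $K$-conjugate to a sum of distinct
$e_j$. For $v\in\p_+$ the limit $e(v)=\lim_{t\to\infty}\Exp(tv)$ is a
tripotent, and we set
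\[
 \rk v=|e(v)|^2,\qquad r=c_1+\dots+c_l .
\]
Thus $\rk(\sum v_je_j)=\sum_{v_j\ne0}c_j$. We call the metric
\emph{standard} if all $c_j=1$, that is, if minimal discs have curvature
$-4$. In that case $\rk v$ is the usual rank of $v$, and $r$ is the rank of
$D$.

Define $z^\sharp\in\p_+$ by $\partial\psi_z(v)=\langle v,z^\sharp\rangle$,
and put
\[
 m(z)=\langle z,z^\sharp\rangle,
 \qquad
 m(z,w)=m(gz)\quad(g\in G,\ gw=0).
\]
The function $m(z,w)$ is smooth and $G$-invariant. If $z$ is $K$-conjugate
to $\Exp(\sum t_je_j)$, then
\begin{equation}\label{E:m}
 m(z)=\sum c_j\sinh^2t_j,\qquad d(0,z)^2=\sum c_jt_j^2 .
\end{equation}

Throughout, $D'\ne D$ is a closed connected totally geodesic complex
submanifold, possibly a point, and $H$ is its stabilizer in $G$. We assume
$0\in D'$ and write $E=T_0D'$.

\begin{definition}
For $z\in D$ and $s>0$ we set
\[
 \varrho(z)=\min_{w\in D'}m(z,w),\qquad T_s=\{z\in D:\varrho(z)<s\}.
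\]
We call $T_s$ the \emph{moment tube} of size $s$.
\end{definition}

Since $m(z,w)\ge d(z,w)^2$, the minimum exists. The function $\varrho$ is
continuous and $H$-invariant, and it vanishes exactly on $D'$.

Let $V$ be a subvariety of pure dimension $k\ge1$ whose intersection with
$D'$ is discrete. For $x\in V\cap D'$, let $i_x(V,D')$ be the Samuel
multiplicity of the ideal $\cI_{D'}\cO_{V,x}$, and put
$i(V,D')=\sum_xi_x(V,D')$. For a curve, $i_x$ is the sum of the vanishing
orders of $\cI_{D'}$ on the normalized branches at $x$.

\subsection{The best constant for curves}

\begin{thmalph}\label{T:curve}
Let $U\ne D$ be an $H$-invariant open neighborhood of $D'$, and put
$s(U)=\min_{z\notin U}\varrho(z)$. Every closed analytic curve $C\subset U$
with no component in $D'$ satisfies
\[
 \vol(C)\ \ge\ \pi\,s(U)\;i(C,D').
\]
Equality holds for an embedded disc $C$ with $i(C,D')=1$.
\end{thmalph}

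In particular, $T_s$ is the smallest invariant neighborhood in which
\eqref{E:problem} holds with the constant $\pi s$. For the geodesic tube
$U_R=\{z:d(z,D')<R\}$ we use the \emph{normal rank}
\[
 r'=\max\{\rk v: v\in E^\perp\}\ \le\ r .
\]
We call $(D,D')$ a \emph{symmetric pair} if $D'$ is the fixed set of an
involution $\tau\in G$.

\begin{coralph}\label{C:geod}
Every closed analytic curve $C\subset U_R$ with no component in $D'$
satisfies
\[
 \vol(C)\ \ge\ \pi\,r'\sinh^2\Bigl(\frac{R}{\sqrt{r'}}\Bigr)\;i(C,D').
\]
The constant is optimal for all $R$ if $E^\perp$ contains a tripotent $e$
with $|e|^2=r'$. This is the case for every symmetric pair.
\end{coralph}

\begin{exm}
We use standard metrics. The constant is optimal in each of these cases.
\begin{enumerate}
\item Let $D'$ be the diagonal of $D_1^N$, where $N\ge2$ and $D_1$ has rank
$l_1$. Then $r'=Nl_1$. Indeed $(e,\zeta e,\dots,\zeta^{N-1}e)$ is normal to
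$D'$ if $\zeta$ is a primitive $N$-th root of unity. When $D_1$ is the disc
and $N=2$, we recover the inequality of \cite{HT12}.
\item Let $D$ be the Siegel disc of symmetric matrices of size $p+q$. The
subdomain of $\operatorname{Sp}(p,\R)\times\operatorname{Sp}(q,\R)$ has
$r'=2\min(p,q)$, and that of $\operatorname{U}(p,q)$ has $r'=p+q$.
\item Let $D'$ be the polydisc of diagonal matrices in the Siegel disc of
size $2p$. Then $r'=2p$, as the permutation matrix of an involution without
fixed points shows.
\end{enumerate}
\end{exm}

\subsection{Subvarieties of higher dimension}

\begin{thmalph}\label{T:higher}
Let $V$ be a closed analytic subvariety of $T_s$ of pure dimension $k\ge1$
and finite volume. Then $V\cap D'$ is finite, and
\begin{equation}\label{E:higher}
 \vol(V)\ \ge\ \frac{(\pi s)^k}{k!}\;i(V,D').
\end{equation}
If $(D,D')$ is a symmetric pair, equality holds for $V=W\cap T_s$, where
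$W$ is any $k$-dimensional complex subspace of $E^\perp$.
\end{thmalph}

We shall see that $T_s\subset U_R$ for $s=r'\sinh^2(R/\sqrt{r'})$. So
\eqref{E:higher} holds in $U_R$ with this value of $s$.

\subsection{Positivity on compact quotients}

Let $X=\Gamma\backslash D$, where $\Gamma\subset G$ is a torsion-free
cocompact lattice. Let $Y\ne X$ be a closed connected totally geodesic
complex submanifold of $X$, and take for $D'$ a component of its preimage.
The \emph{normal injectivity radius} $R_Y$ is the largest $R$ for which the
open $R$-neighborhoods of the components of the preimage are disjoint.

\begin{thmalph}\label{T:nef}
Let $\sigma\colon\widetilde X\to X$ be the blow-up along $Y$, with
exceptional divisor $F$. Put $s_Y=r'\sinh^2(R_Y/\sqrt{r'})$. Then
$\sigma^*[\omega]-s_Y[F]$ has nonnegative degree on every curve in
$\widetilde X$.
\end{thmalph}

Suppose $D$ is irreducible and the metric is standard. The Bergman kernel
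is then a constant multiple of $e^{\kappa\psi}$, where $\kappa$ is the
genus of $D$. Hence $c_1(K_X)=\kappa[\omega]$, and the Seshadri constant of
$K_X$ along $Y$ is at least $\kappa s_Y$. The case of a point is the
subject of \cite{HT00}.

The diagonal of $X\times X$ yields two statements about the injectivity
radius $\rho_X$ of $X$. The first was proved in \cite{HT12} for a Riemann
surface $X=C$. For ball quotients, a result of the second kind was proved
in \cite{HT13}.

\begin{coralph}\label{C:gon}
The normalization of any irreducible curve in $X$ has gonality greater than
$\cosh(\rho_X/\sqrt r)$.
\end{coralph}

\begin{coralph}\label{C:syz}
Suppose $D$ is irreducible and the metric is standard. Let $p\ge0$ be an
integer with
\[
 \sinh^2\bigl(\rho_X/\sqrt r\bigr)\ \ge\ 2p+3 .
\]
Then $K_X^{\otimes b}$ has Green's property $N_p$ for every $b\ge2$.
\end{coralph}

Here $N_0$ is normal generation, $N_1$ adds that the ideal is generated by
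quadrics, and $N_p$ asks that the first $p$ steps of its resolution be
linear.

\section{Proof of the volume inequalities}

\subsection{Convexity and the moment map}

\begin{lem}\label{L:linear}
We have $D'=D\cap E$. The group $H$ is transitive on $D'$ and contains the
scalars of modulus one.
\end{lem}

\begin{proof}
This is well known. The set $D'=\Exp(E)$ is preserved by the scalars of
modulus one and by the geodesic symmetries at its points. The symmetries
give transitivity. For $z\in D'\setminus\{0\}$, the set
$\{\zeta:\zeta z\in D'\}$ is analytic in a disc of radius greater than one,
and it contains the unit circle. So it is the whole disc, and
differentiation at $\zeta=0$ gives $z\in E$. Thus $D'$ is a closed
submanifold of the connected manifold $D\cap E$, of the same dimension.
\end{proof}

\begin{lem}\label{L:convex}
\begin{enumerate}
\item[{\rm(1)}] The function $\psi(z)-|z|^2$ is convex on $D$ in the
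Euclidean sense. In particular $\psi$ is strictly convex, and the K\"ahler
metric dominates the constant metric $\langle\ ,\ \rangle$.
\item[{\rm(2)}] The map $z\mapsto z^\sharp$ is a $K$-equivariant bijection
$D\to\p_+$, and
\begin{equation}\label{E:sharp}
 \Bigl(\sum x_je_j\Bigr)^\sharp=\sum\frac{x_j}{1-x_j^2}\,e_j
 \qquad(-1<x_j<1).
\end{equation}
\item[{\rm(3)}] The differential of $w\mapsto m(z,w)$ at $w=0$ is
$v\mapsto-2\re\langle v,z^\sharp\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use a standard argument, see \cite{Lewis}. The function
$f=\psi-|\cdot|^2$ is $K$-invariant. On $\fa\cap D$ it equals
$\sum_jc_j\sum_{q\ge2}x_j^{2q}/q$, which is convex. Let $P$ be the real
orthogonal projection onto $\fa$, and $K_0$ the identity component of $K$.
Kostant's convexity theorem \cite{Kostant} says that for $x\in\fa$ the set
$P(K_0x)$ is the convex hull of the Weyl group orbit of $x$. Hence
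$f(z)=\max_{k\in K_0}f(Pkz)$. This is a maximum of convex functions on the
convex set $D$.

(2) Equivariance follows from the invariance of $\psi$. At a regular point
of $\fa$, the normal space to the $K$-orbit is $\fa$. So the gradient of
$\psi$ lies in $\fa$ at such points, and by continuity at all points of
$\fa\cap D$. Now \eqref{E:sharp} follows from Fact~\ref{F:poly}, and it
gives surjectivity. Injectivity follows from strict convexity.

(3) We may assume that $z=\Exp(\sum t_je_j)$ lies in the maximal flat
$A=\fa\cap D$. The function $m(z,\cdot)$ is invariant under the stabilizer
of $z$. As in (2), its Riemannian gradient at any point of $A$ is therefore
tangent to $A$. For $w=\Exp(\sum u_je_j)$ we have
$m(z,w)=\sum c_j\sinh^2(t_j-u_j)$. The derivative in $u_j$ at $u=0$ is
$-c_j\sinh2t_j$, which equals $-2\langle e_j,z^\sharp\rangle$ by
\eqref{E:sharp}.
\end{proof}

Part (3) links the minimization that defines $\varrho$ to the tangent
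planes of $\psi$. It gives the following normal form for $H$-orbits.

\begin{prop}\label{P:slice}
For every $z\in D$ there is $h\in H$ such that $a=hz$ satisfies
\[
 a^\sharp\perp E,\qquad m(a)=\varrho(z).
\]
\end{prop}

\begin{proof}
Let $w\in D'$ minimize $m(z,\cdot)$, and choose $h\in H$ with $hw=0$. Then
$0$ minimizes $m(a,\cdot)$ on $D'$, with value $m(a)$. By
Lemma~\ref{L:convex}(3), $\re\langle v,a^\sharp\rangle=0$ for all $v$ in
the complex subspace $E$.
\end{proof}

Since $\varrho(z)\le m(z)$, it follows that
\begin{equation}\label{E:cocompact}
 \{\varrho\le s\}=H\cdot\{m\le s\}.
\end{equation}
The set $\{m\le s\}$ is compact by \eqref{E:m}.

\subsection{Supporting linear forms}

Fix $s>0$ and consider the compact set
\[
 \Sigma_s=\{a\in D: a^\sharp\perp E,\ m(a)=s\}.
\]
For $a\in\Sigma_s$ we define
\[
 \ell_a(z)=\frac1s\langle z,a^\sharp\rangle,
 \qquad
 \varphi_a(z)=s\log|\ell_a(z)|^2+\psi(a)-\psi(z).
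\]
The linear form $\ell_a$ vanishes on $E$, and $\ell_a(a)=1$. Write
$z^\perp$ for the orthogonal projection of $z$ to $E^\perp$.

\begin{lem}\label{L:support}
\begin{enumerate}
\item[{\rm(1)}] We have $\varphi_a\le0$ on $D$ and $\varphi_a(a)=0$.
\item[{\rm(2)}] There is a constant $C_1$ such that, for all $z\in D$,
\[
 |z^\perp|/\sqrt r\ \le\ \max_{a\in\Sigma_s}|\ell_a(z)|\ \le\ C_1\,d(z,D').
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The convex function $\psi$ lies above its tangent plane at $a$:
\[
 \psi(z)\ge\psi(a)+2\re\langle z-a,a^\sharp\rangle
 =\psi(a)+2s\bigl(\re\ell_a(z)-1\bigr).
\]
The left side does not change when $z$ is multiplied by a scalar of modulus
one. Therefore
\[
 \psi(z)-\psi(a)\ \ge\ 2s\bigl(|\ell_a(z)|-1\bigr)\ \ge\ s\log|\ell_a(z)|^2 .
\]

(2) Let $v\in E^\perp$ be nonzero, and define $a(t)$ by $a(t)^\sharp=tv$
for $t\ge0$. Conjugating $v$ into $\fa$ and using \eqref{E:sharp}, we see
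that $m(a(t))$ increases continuously from $0$ to $\infty$. So there is
$a\in\Sigma_s$ with $a^\sharp$ a positive multiple of $v$. If
$z^\perp\ne0$, take $v=z^\perp$. Then
$|\ell_a(z)|=|a^\sharp|\,|z^\perp|/s$. Since
$s=\langle a,a^\sharp\rangle\le\sqrt r\,|a^\sharp|$, the first inequality
follows. The second holds because $\Sigma_s$ is compact and
$|z^\perp|\le d(z,D')$, by Lemmas \ref{L:linear} and \ref{L:convex}(1).
\end{proof}

\subsection{A singular potential supported in the moment tube}

We say that a function $\Phi$ has a \emph{pole of weight $s$} along a
submanifold if $\Phi-s\log\sum|f_i|^2$ is locally bounded near it. Here the
$f_i$ are local generators of its ideal.

\begin{prop}\label{P:potential}
For every $s>0$ there is an $H$-invariant continuous function
$\Phi_s\colon D\to[-\infty,0]$ with the following properties.
\begin{enumerate}
\item[{\rm(i)}] The function $\psi+\Phi_s$ is plurisubharmonic.
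\item[{\rm(ii)}] $\Phi_s$ is finite off $D'$ and has a pole of weight $s$
along $D'$.
\item[{\rm(iii)}] $\Phi_s=0$ outside $T_s$.
\end{enumerate}
\end{prop}

\begin{proof}
Put
\[
 \varphi(z)=\sup\{\varphi_a(hz): a\in\Sigma_s,\ h\in H\}.
\]
This function is $H$-invariant. By Lemma~\ref{L:support}(1) and
Proposition~\ref{P:slice},
\begin{equation}\label{E:touch}
 \varphi\le0\ \text{ on }D,\qquad \varphi=0\ \text{ on }\{\varrho=s\}.
\end{equation}

The function $e^{\varphi_a(hz)}$ is continuous in $(a,h,z)$. The forms
$\ell_a$ are uniformly bounded on $D$, the function $\psi$ is an
exhaustion, and $H$ acts properly. Hence $e^{\varphi_a(hz)}\to0$ as
$h\to\infty$ in $H$, uniformly in $a$ and locally uniformly in $z$. It
follows that $e^\varphi$ is continuous.

For $h\in H$ the function $\psi-\psi\circ h$ is pluriharmonic. So each
\[
 \psi+\varphi_a\circ h=s\log|\ell_a\circ h|^2+\psi(a)+(\psi-\psi\circ h)
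\]
is plurisubharmonic. Their supremum $\psi+\varphi$ is upper semicontinuous,
and hence plurisubharmonic too.

Lemma~\ref{L:support}(2), together with $\psi\ge0$ and the $H$-invariance
of $d(\cdot,D')$, gives a constant $C_2$ with
\[
 s\log\bigl(|z^\perp|^2/r\bigr)-\psi(z)\ \le\ \varphi(z)
 \ \le\ s\log d(z,D')^2+C_2 .
\]
Near any point of $D'$, the quantities $|z^\perp|$ and $d(z,D')$ are
comparable. Thus $\varphi$ satisfies (ii).

Finally, set $\Phi_s=\varphi$ on $T_s$ and $\Phi_s=0$ elsewhere. By
\eqref{E:touch} this function is continuous, and $\Phi_s\ge\varphi$ with
equality on $\{\varrho\le s\}$. At points of $\{\varrho\le s\}$, the
function $\psi+\Phi_s$ therefore inherits the submean inequality from
$\psi+\varphi$. On the open set $\{\varrho>s\}$ it equals $\psi$. This
proves (i).
\end{proof}

\subsection{Proof of Theorems \ref{T:curve} and \ref{T:higher}}

\begin{proof}[Proof of the inequality in Theorem \ref{T:higher}]
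Fix $0<t<s$. We first show that $V\cap\{\varrho\le t\}$ is compact. By
\eqref{E:cocompact} there is $\delta>0$ such that $T_s$ contains the
geodesic $\delta$-ball about every point of $\{\varrho\le t\}$. Suppose
the center of such a ball lies on $V$. Move it to $0$ by an element of $G$,
and apply Lelong's inequality and Lemma~\ref{L:convex}(1). We find that the
volume of $V$ in the ball is at least a positive constant independent of
the center. As $\vol(V)<\infty$, the closed set $V\cap\{\varrho\le t\}$ is
bounded for $d$, and so it is compact. In particular $V\cap D'$ is a
compact analytic subset of $D$, hence finite.

Put $\Theta=dd^c(\psi+\Phi_t)\ge0$. The unbounded locus of its potential
meets $V$ in a finite set. So the closed positive currents
$\Theta^j\wedge[V]$ are defined for $j\le k$ \cite[Ch.~III, \S4]{Dem}, and
\[
 (\Theta^k-\omega^k)\wedge[V]
 =dd^c\Bigl(\Phi_t\sum_{j=0}^{k-1}\Theta^j\wedge\omega^{k-1-j}\wedge[V]\Bigr).
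\]
The current in parentheses has compact support in $T_s$. Hence
\begin{equation}\label{E:stokes}
 \int_V\omega^k=\int_{T_s}\Theta^k\wedge[V]
 \ \ge\sum_{x\in V\cap D'}\bigl(\Theta^k\wedge[V]\bigr)(\{x\}).
\end{equation}

By Demailly's comparison theorem \cite[Ch.~III, \S7]{Dem}, two
plurisubharmonic weights with an isolated pole on $V$ and bounded
difference give the same mass at the pole. So the mass at $x$ in
\eqref{E:stokes} is $t^k$ times that of
$(dd^c\log|z^\perp|^2)^k\wedge[V]$. The latter is the Lelong number at $0$
of the direct image of the germ $(V,x)$ under the finite map
$z\mapsto z^\perp$. This is the multiplicity of the image cycle, which is
$i_x(V,D')$. We obtain $\int_V\omega^k\ge t^k\,i(V,D')$. Now let $t\to s$.
\end{proof}

For the cases of equality we use the identity
\begin{equation}\label{E:circle}
 \int_{\{\zeta z\,:\,|\zeta|=1\}}d^c\psi=m(z),
\end{equation}
which follows directly from the definition of $m$.

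\begin{proof}[Proof of Theorem \ref{T:curve}]
By \eqref{E:cocompact} and the invariance of $U$, the minimum $s=s(U)$ is
attained, and it is positive. We have $T_s\subset U$. If $\vol(C)$ is
finite, the inequality follows from \eqref{E:higher} applied to
$C\cap T_s$. Otherwise there is nothing to prove.

By Proposition~\ref{P:slice} there is $a\notin U$ with
$m(a)=\varrho(a)=s$. Let $C=\{\zeta a:|\zeta|<1\}$. On $C$ we have
$\varrho\le m<s$, so $C\subset U$. The boundary circle of $C$ lies in the
$H$-orbit of $a$, hence outside $U$. So $C$ is closed in $U$. Since
$a\notin E$, we have $i(C,D')=1$. Finally $\vol(C)=\pi s$ by
\eqref{E:circle} and Stokes' theorem.
\end{proof}

For a symmetric pair, the normal form of Proposition~\ref{P:slice} lies in
the associated symmetric space. This is the slice on which Kobayashi and
Nasrin \cite[\S3]{KN} compute the moment map of $H$. We verify directly
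what we need.

\begin{proof}[Proof of the equality in Theorem \ref{T:higher}]
The involution $\tau$ belongs to $K$. It is $1$ on $E$ and $-1$ on
$E^\perp$. The fixed set of $-\tau$ in $D$ is
\[
 D''=D\cap E^\perp=\Exp(E^\perp).
\]
It consists of the points whose nearest point in $D'$ is $0$. The map
$z\mapsto z^\sharp$ is injective and commutes with $-\tau$. So
$z^\sharp\perp E$ if and only if $z\in D''$.

Let $z\in D''$, and take $h$ as in Proposition~\ref{P:slice}. Both $z$ and
$hz$ have $0$ as their nearest point in $D'$. Hence $h0=0$, and
$\varrho(z)=m(hz)=m(z)$. Thus $V=W\cap\{m<s\}$, and clearly $i(V,D')=1$.

The function $m$ has positive derivative along rays from $0$. So
$\partial V$ is a smooth sphere and $\partial V\to\mathbb P(W)$ is the Hopf
fibration. By \eqref{E:circle}, $\eta=s^{-1}d^c\psi$ is an invariant
$1$-form on $\partial V$ with integral one on each fiber. The number
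$\int_{\partial V}\eta\wedge(d\eta)^{k-1}$ is the same for all such
connection forms, and it equals $1$. Therefore
\[
 \int_V\omega^k=\int_{\partial V}d^c\psi\wedge\omega^{k-1}=s^k .
 \qedhere
\]
\end{proof}

\subsection{Geodesic tubes}

The function $x\mapsto\sinh^2\sqrt x$ is convex on $[0,\infty)$ and
vanishes at $0$. By \eqref{E:m} and Jensen's inequality,
\begin{equation}\label{E:jensen}
 m(a)\ \ge\ c\,\sinh^2\bigl(d(0,a)/\sqrt c\bigr)
 \qquad\text{if } c>0 \text{ and } c\ge\rk a .
\end{equation}

\begin{proof}[Proof of Corollary \ref{C:geod}]
Given $z$, take $a$ as in Proposition~\ref{P:slice}. By \eqref{E:sharp} we
have $\rk a=\rk a^\sharp\le r'$. Also $d(0,a)\ge d(z,D')$. So
\eqref{E:jensen} gives
\begin{equation}\label{E:rho}
 \varrho(z)\ \ge\ r'\sinh^2\bigl(d(z,D')/\sqrt{r'}\bigr).
\end{equation}
The inequality now follows from Theorem~\ref{T:curve}.

Let $e\in E^\perp$ be a tripotent with $|e|^2=r'$, and put
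$z=\Exp(Re/\sqrt{r'})$. A geodesic normal to $D'$ minimizes the distance to
$D'$, so $d(z,D')=R$. Moreover
$\varrho(z)\le m(z)=r'\sinh^2(R/\sqrt{r'})$. Hence this number is $s(U_R)$,
and the constant is optimal by Theorem~\ref{T:curve}.

For a symmetric pair, $\Exp(E^\perp)\subset E^\perp$. So $E^\perp$ contains
$e(v)$ for each $v\in E^\perp$, and we choose $v$ with $\rk v=r'$.
\end{proof}

\section{Compact quotients}

It remains to transfer the potential to $X=\Gamma\backslash D$. Suppose
that the translates of $\{\varrho\le s\}$ under $\Gamma/(\Gamma\cap H)$ are
pairwise disjoint. They form a locally finite family, and $\Phi_s$ is
invariant under $\Gamma\cap H$. The sum of the translates of $\Phi_s$
therefore descends to a function $\Phi$ on $X$ such that
\begin{equation}\label{E:descend}
 \omega+dd^c\Phi\ge0,\qquad
 \Phi\text{ has a pole of weight $s$ along }Y,
\end{equation}
and $\Phi$ is finite and continuous off $Y$.

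\subsection{Seshadri constants and gonality}

\begin{proof}[Proof of Theorem \ref{T:nef}]
Let $0<s<s_Y$. By \eqref{E:rho}, $\{\varrho\le s\}\subset U_{R_Y}$, so there
is a function $\Phi$ as in \eqref{E:descend}. If $f$ is a local equation of
$F$, then $\sigma^*(\psi+\Phi)-s\log|f|^2$ is locally bounded and
plurisubharmonic off $F$. It therefore extends across $F$. Thus
$\sigma^*(\omega+dd^c\Phi)-s[F]$ is a closed positive current with locally
bounded potentials. It pulls back to a positive measure on the
normalization of any curve, so its class has nonnegative degree there. Now
let $s\to s_Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:gon}]
We use the fiber product argument of \cite{HT12}. The diagonal $\Delta_X$
of $X\times X$ has normal rank $2r$ and normal injectivity radius
$\rho_X/\sqrt2$. So Theorem~\ref{T:nef} applies with
\[
 s=2r\sinh^2\Bigl(\frac{\rho_X}{2\sqrt r}\Bigr)
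  =r\Bigl(\cosh\frac{\rho_X}{\sqrt r}-1\Bigr).
\]
Let $C$ be the normalization of the curve, $g$ its genus, and
$\delta=\int_C\omega>0$. By Fact~\ref{F:poly}, the holomorphic sectional
curvature in the direction $\sum v_je_j$ is
\[
 -4\,\frac{\sum c_j|v_j|^4}{(\sum c_j|v_j|^2)^2}\ \le\ -\frac4r .
\]
The Gauss equation and the Gauss--Bonnet theorem give
$2\delta\le r(2g-2)$.

Let $C\to\mathbb P^1$ have degree $\gamma$. On $C\times C$, write the
divisor $C\times_{\mathbb P^1}C$ as $\Delta_C+Z$. Then $Z$ has degree
$\gamma-1$ over each factor, and $Z\cdot\Delta_C=2g-2+2\gamma$. No
component of $Z$ maps into $\Delta_X$, because $C\to X$ is birational onto
its image. The ideal of $\Delta_X$ pulls back into the ideal of $\Delta_C$.
Applying Theorem~\ref{T:nef} to the components of $Z$, we obtain
\[
 (\gamma-1)\,r(2g-2)\ \ge\ 2(\gamma-1)\delta\ \ge\ s\,(2g-2+2\gamma).
\]
Hence $\gamma>1+s/r=\cosh(\rho_X/\sqrt r)$.
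\end{proof}

\subsection{Syzygies}

We pass from vanishing on products of $X$ to syzygies by the method of
Green \cite{Green} and Inamdar \cite{Inamdar}, as in \cite{HT13,LPP}. Two
standard results are needed.

\begin{fact}[Nadel \cite{Nadel}]\label{F:nadel}
Let $M$ be a projective manifold. Let $B$ be a line bundle with a smooth
metric of Chern form $\beta$, and $\Psi$ a quasi-plurisubharmonic function.
Suppose $\beta+dd^c\Psi$ dominates a K\"ahler form. Then
$H^i(M,K_M\otimes B\otimes\mathcal J(\Psi))=0$ for $i>0$, where
$\mathcal J(\Psi)$ is the sheaf of germs $f$ with $|f|^2e^{-\Psi}$ locally
integrable.
\end{fact}

\begin{fact}[{\cite{Green}, see \cite[\S1]{EL}}]\label{F:green}
Let $L$ be an ample and globally generated line bundle on a complex
projective manifold $X$. Let $M_L$ be the kernel of
$H^0(L)\otimes\cO_X\to L$. If $H^1(X,M_L^{\otimes j}\otimes L^q)=0$ for
$1\le j\le p+1$ and all $q\ge1$, then $L$ has property $N_p$.
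\end{fact}

\begin{proof}[Proof of Corollary \ref{C:syz}]
Write $\omega_i$ for the pull-back of $\omega$ from the $i$-th factor of a
product, and put $c=1/(p+1)$. We apply Proposition~\ref{P:potential} to the
diagonal of $D\times D$, with the form $c\,\omega_0+\omega_1$. For $p>0$
this is not a symmetric pair. We have
\[
 \varrho(z_0,z_1)=\min_{w\in D}\bigl(c\,m(z_0,w)+m(z_1,w)\bigr).
\]
Suppose $d(z_0,z_1)\ge\rho_X$, and put $u=\rho_X/\sqrt r$. By
\eqref{E:jensen} and the triangle inequality, $\varrho(z_0,z_1)\ge r\mu$,
where
\[
 \mu=\min_{t\in\R}\bigl(c\sinh^2t+\sinh^2(u-t)\bigr)
 =\tfrac12\Bigl(\sqrt{1+c^2+2c\cosh2u}-1-c\Bigr).
\]
This number satisfies $\mu(\mu+1+c)=c\sinh^2u\ge2+c$, so $\mu\ge1$. Hence
for $s<r$ the set $\{\varrho\le s\}$ lies in $\{d(z_0,z_1)<\rho_X\}$. The
translates of the latter set under $\Gamma\times\Gamma$, taken modulo the
diagonal subgroup, are disjoint.

In terms of the root multiplicities $a_0,b_0\ge0$ of $D$ (see \cite{Loos}),
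\[
 \frac nr=1+\frac{a_0}2(r-1)+b_0\ <\ 2+a_0(r-1)+b_0=\kappa .
\]
So we may fix $s<r$ with $n/s<\kappa$. By \eqref{E:descend} there is a
function $\Phi$ on $X\times X$ with a pole of weight $s$ along the diagonal
and $dd^c\Phi\ge-c\,\omega_0-\omega_1$. For $1\le j\le p+1$, define on
$X^{j+1}$
\[
 \Psi(x_0,\dots,x_j)=\frac ns\sum_{i=1}^j\Phi(x_0,x_i).
\]
Since $jc\le1$, we have $dd^c\Psi\ge-(n/s)\sum_{i=0}^j\omega_i$.

We next compute $\mathcal J(\Psi)$. Consider a point at which $x_i=x_0$
exactly for $i\in I$, and use $y_i=x_i-x_0$ ($i\in I$) as part of a local
coordinate system. Then $e^{-\Psi}$ is comparable to
$\prod_{i\in I}|y_i|^{-2n}$. Distinct monomials are orthogonal for this
weight, so a germ lies in $\mathcal J(\Psi)$ exactly when it vanishes on
each $\{y_i=0\}$. Thus $\mathcal J(\Psi)$ is the ideal $\cI_S$ of
$S=\bigcup_{i=1}^j\{x_i=x_0\}$.

Let $L=K_X^{\otimes b}$ with $b\ge2$, and let $q\ge1$. The bundle
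$(L^q\boxtimes L^{\boxtimes j})\otimes K_{X^{j+1}}^{-1}$ has a Chern form
that is at least $\kappa\sum\omega_i$. Fact~\ref{F:nadel} gives
\begin{equation}\label{E:vanish}
 H^1\bigl(X^{j+1},(L^q\boxtimes L^{\boxtimes j})\otimes\cI_S\bigr)=0 .
\end{equation}
For $j=1$ this shows that $H^0(L^q)\otimes H^0(L)\to H^0(L^{q+1})$ is onto
for all $q\ge1$. As $L$ is ample, it is then globally generated.

Push the sheaf in \eqref{E:vanish} forward to the factor $x_0$. The result
is the subsheaf of $L^q\otimes H^0(L)^{\otimes j}$ killed by evaluation at
$x_0$ in each of the $j$ tensor factors. This subsheaf is
$L^q\otimes M_L^{\otimes j}$. By the Leray spectral sequence, its $H^1$
injects into the group \eqref{E:vanish}, and so it vanishes.
Fact~\ref{F:green} completes the proof.
\end{proof}

\end{document}
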